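\documentclass[12pt,oneside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cc}{\mathcal}

\begin{document}
\title[Embedding Regular Systems of 4-Sets]{A Short Proof of the Embedding Theorem for Regular Systems of 4-Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda K_n^4$ consist of $\lambda$ copies of each $4$-subset of an $n$-set. An $s$-factorization of $\lambda K_n^4$ is a partition into classes that each cover every point $s$ times. Bahmanian and Haghshenas determined when an $r$-factorization of $\lambda K_m^4$ extends to an $s$-factorization of $\lambda K_n^4$, except when $n<4m/3$ and the two factorizations have equally many classes. We give a short, self-contained proof of their result by an exchange argument on multisets of the numbers $0,1,2,3$. One further paragraph settles the case they left open.
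\end{abstract}
\subjclass[2010]{05C70, 05C65, 05C15}
\keywords{embedding, factorization, hypergraph, Baranyai's theorem, exchange argument}
\maketitle

\section{Introduction}
The 35 entries of the array below are the $4$-subsets of $\{1,\dots,7\}$.
\[
\begin{array}{ccc|cccc}
1234&1256&3456&1237&4567&1247&3567\\
1235&1346&2456&1257&3467&1267&3457\\
1246&1345&2356&1347&2567&1357&2467\\
1245&1356&2346&1367&2457&1457&2367\\
1236&1456&2345&1467&2357&1567&2347
\end{array}
\]
Every row covers each of the seven points four times. To the left of the bar are the $4$-subsets of $\{1,\dots,6\}$, and there every row covers each of the six points twice. We ask when one regular arrangement can be placed inside another in this way.

The hypergraph $\lambda K_m^h$ has vertex set $[m]=\{1,\dots,m\}$, and its edges are $\lambda$ copies of each $h$-subset of $[m]$. An {\it $r$-factorization} is a coloring of the edges in which every vertex lies in exactly $r$ edges of each color. Baranyai \cite{Bar} proved that $K_m^h$ has a $1$-factorization whenever $h\mid m$, and a question of Cameron \cite{Cam} on extending such factorizations led to the following problem.

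\begin{question}\label{prob}
For which $n$ and $s$ does a given $r$-factorization of $\lambda K_m^h$ extend to an $s$-factorization of $\lambda K_n^h$?
\end{question}

For $\lambda=1$, the answer is known when $h=2$ \cite{Cru,RW}, when $h=3$ \cite{BN3}, when $r=s=1$ \cite{HH}, and when $r=s$ and $\gcd(m,n,h)=\gcd(n,h)$ \cite{BN}. Recently Bahmanian \cite{B26} allowed any $\lambda$ and degrees that vary with the color. He solved the problem for $h\in\{2,3\}$, and for $h\ge4$ in the range $n\ge(h-1)m$. Our subject is the following result of Bahmanian and Haghshenas \cite{BH} for $h=4$, which has no such restriction on $n$. Throughout, $n>m\ge4$ and $\lambda,r,s$ are positive integers.

\begin{theorem}\label{thm1}
Let $r\binom{n-1}{3}>s\binom{m-1}{3}$. A given $r$-factorization of $\lambda K_m^4$ extends to an $s$-factorization of $\lambda K_n^4$ exactly when all of the following hold:
\begin{gather}
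4\mid rm,\quad 4\mid sn,\quad r\mid\lambda\binom{m-1}{3},\quad s\mid\lambda\binom{n-1}{3},\quad
1\le\frac sr\le\frac{\binom{n-1}{3}}{\binom{m-1}{3}};\label{c1}\\
n\ge2m\ \text{ if } s=r,\qquad n\ge 4m/3\ \text{ if } s>r;\label{c2}\\
(n-m)\binom m3\ge\Big(m-\frac n2\Big)\left[\binom{n-1}{3}-\frac sr\binom{m-1}{3}\right];\label{c3}\\
2(n-m)\binom m3+\binom m2\binom{n-m}{2}\ge\Big(m-\frac n4\Big)\left[\binom{n-1}{3}-\frac sr\binom{m-1}{3}\right].\label{c4}
\end{gather}
\end{theorem}

We also prove its companion, which appears in \cite{BH} with the extra hypothesis $n\ge4m/3$. Removing that hypothesis completes the solution of Problem \ref{prob} for $h=4$.

\begin{theorem}\label{thm2}
Let $r\binom{n-1}{3}=s\binom{m-1}{3}$. A given $r$-factorization of $\lambda K_m^4$ extends to an $s$-factorization of $\lambda K_n^4$ exactly when \eqref{c1} holds.
\end{theorem}

The difficulty is to decide how many edges of each type every color should receive. The proof in \cite{BH}, the only earlier one we know, distributes the types one after another. It treats six ranges of the parameters, and relies on a section of polynomial estimates and a table of 21 exceptional parameter sets. We instead give every color the correct degree sums from the start, and correct the total number of edges of each type by small exchanges. Conditions \eqref{c3} and \eqref{c4} are just what is needed to begin, and simple counting shows that the exchanges cannot stop too early. No computation or outside theorem is used.

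Two parts of the argument are not new. The necessity proof is essentially the count in \cite{BH}. The reduction to numbers of edges (Lemma \ref{realize}) is obtained in \cite{BH} from the detachment theorem of \cite{B12}, and is stated for all $h$ in \cite[Section 4]{B26}. We prove it directly by the recoloring method of Bryant \cite{Bry}.

Section \ref{nec} proves necessity, and Section \ref{sketch} reduces sufficiency to a problem about multisets. Section \ref{colI} gives the starting point for the exchanges, Section \ref{colII} describes how they could get stuck, and Section \ref{ineq} shows that they do not.

We close the introduction by fixing notation. Put $p=n-m$. The vertices in $[m]$ are {\it old} and the other $p$ vertices are {\it new}. Let $\cc G=\lambda K_n^4\setminus\lambda K_m^4$ be the hypergraph of edges still to be colored. The {\it weight} of an edge is the number of old vertices in it. The numbers of edges of $\cc G$ of weights $3,2,1,0$ are, respectively,
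\[
e=\lambda p\binom m3,\qquad f=\lambda\binom m2\binom p2,\qquad g=\lambda m\binom p3,\qquad \ell=\lambda\binom p4 .
\]

\section{Necessary Conditions}\label{nec}
An $r$-factorization of $\lambda K_m^4$ has $q$ colors with $rm/4$ edges each, and an $s$-factorization of $\lambda K_n^4$ has $k$ colors with $sn/4$ edges each, where
\[
q=\frac\lambda r\binom{m-1}{3},\qquad k=\frac\lambda s\binom{n-1}{3}.
\]
If the second extends the first, then $r\le s$ and $q\le k$. Hence \eqref{c1} is necessary, and we assume it from now on. Theorem \ref{thm1} is the case $k>q$, and Theorem \ref{thm2} is the case $k=q$.

Let $\kappa=[k]$, let $\kappa_1=[q]$ be the set of colors of the given factorization, and let $\kappa_2=\kappa\setminus\kappa_1$. Define
\[
d_j=\begin{cases}(s-r)m&\text{if }j\in\kappa_1,\\ sm&\text{if }j\in\kappa_2,\end{cases}
\qquad\qquad t_j=\frac{d_j+sp}{4}.
\]
Since $4t_j$ is $sn-rm$ or $sn$, each $t_j$ is a positive integer. In any extension, color $j$ appears on $t_j$ edges of $\cc G$, and their total weight is $d_j$. Whether or not an extension exists, the old vertices have degree $ks-qr$ in $\cc G$ and the new vertices have degree $ks$. Therefore
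\begin{equation}\label{totals}
\sum_{j\in\kappa}d_j=3e+2f+g,\qquad \sum_{j\in\kappa}t_j=e+f+g+\ell .
\end{equation}

\begin{lemma}\label{translate}
Conditions \eqref{c3} and \eqref{c4} are equivalent, respectively, to
\begin{equation}\label{supply}
\sum_{j\in\kappa_2}(d_j-2t_j)\le e\qquad\text{and}\qquad\sum_{j\in\kappa_1}(t_j-d_j)\le\ell .
\end{equation}
\end{lemma}
\begin{proof}
The square bracket in \eqref{c3} and \eqref{c4} equals $(k-q)s/\lambda$. For $j\in\kappa_2$ we have $d_j-2t_j=s(m-n/2)$ and $d_j-t_j=s(m-n/4)$. So \eqref{c3} is the first inequality, and \eqref{c4} says that $\sum_{j\in\kappa_2}(d_j-t_j)\le2e+f$. This is equivalent to the second inequality, because $\sum_{j\in\kappa}(d_j-t_j)=2e+f-\ell$ by \eqref{totals}.
\end{proof}

\begin{lemma}\label{necessity}
If $k>q$ and an extension exists, then \eqref{c2}--\eqref{c4} hold.
\end{lemma}
\begin{proof}
The weights of the edges of $\cc G$ of color $j$ are $t_j$ numbers from $\{0,1,2,3\}$ with sum $d_j$. At least $d_j-2t_j$ of them equal $3$, and at least $t_j-d_j$ of them equal $0$. This gives \eqref{supply}, and so \eqref{c3} and \eqref{c4}. Also $d_k\le3t_k$, which says that $n\ge4m/3$. If $s=r$, the second inequality in \eqref{supply} reads $qrp/4\le\ell$, that is, $\binom{m-1}{3}\le\binom{p-1}{3}$. Thus $p\ge m$, and $n\ge 2m$.
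\end{proof}

\section{Sketch of Proof}\label{sketch}
We turn to sufficiency. Besides \eqref{c1}, we now assume \eqref{c2}--\eqref{c4} if $k>q$. If $k=q$, then $s>r$, and \eqref{c3} and \eqref{c4} hold because their right sides vanish. In both cases we therefore have \eqref{supply}, together with
\begin{equation}\label{range}
k>q\ \Longrightarrow\ m\le3p,\qquad\qquad p<m\ \Longrightarrow\ s>r.
\end{equation}

A {\it plan} assigns to each color $j$ a multiset $M_j$ of $t_j$ numbers from $\{0,1,2,3\}$ with sum $d_j$. We write $e_j,f_j,g_j,\ell_j$ for the multiplicities of $3,2,1,0$ in $M_j$. A plan need not match the supply of edges in $\cc G$, and we measure its error by
\[
a=e-\sum_{j\in\kappa}e_j,\qquad b=\ell-\sum_{j\in\kappa}\ell_j .
\]
By \eqref{totals}, $\sum_j(f_j+g_j)=f+g+a+b$ and $\sum_j(2f_j+g_j)=2f+g+3a$. Hence
\begin{equation}\label{errors}
\sum_{j\in\kappa}f_j=f+2a-b,\qquad\sum_{j\in\kappa}g_j=g+2b-a .
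\end{equation}
Call the plan {\it exact} if $a=b=0$. We will find a plan with $a,b\ge0$, and show that such a plan with $a+b$ minimum is exact. The next lemma shows that this is enough.

\begin{lemma}\label{realize}
If there is an exact plan, then every $r$-factorization of $\lambda K_m^4$ extends to an $s$-factorization of $\lambda K_n^4$.
\end{lemma}
\begin{proof}
By \eqref{errors}, we can color $\cc G$ so that the weights in each color $j$ form $M_j$. Let $\deg_j(x)$ be the number of edges of $\cc G$ of color $j$ containing $x$. Among these colorings, choose one minimizing $\sum_{j,x}\deg_j(x)^2$.

Let $x,y$ be two old vertices or two new vertices, put $\delta_j=\deg_j(x)-\deg_j(y)$, and suppose that $\delta_i\ge2$ for some $i$. Match the edges containing $x$ but not $y$ with those containing $y$ but not $x$, pairing the copies of $A$ with the copies of $(A\setminus\{x\})\cup\{y\}$. Paired edges have equal weights. For each pair, draw an arc from the color of the edge containing $x$ to the color of its partner. In the resulting digraph on $\kappa$, the outdegree of $j$ minus its indegree is $\delta_j$. No arc leaves the set of colors reachable from $i$, so the sum of $\delta_j$ over this set is at most $0$. Hence there is a directed path from $i$ to a color $i'$ with $\delta_{i'}\le-1$.

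Swap the two colors in every pair along this path. Each $M_j$ is preserved. The only changes of degree are that one unit moves from $x$ to $y$ in color $i$, and one unit moves from $y$ to $x$ in color $i'$. The sum of squares changes by $(2-2\delta_i)+(2+2\delta_{i'})<0$, a contradiction.

So in color $j$ the degrees of the old vertices differ by at most one. Their average $d_j/m$ is an integer, so they all equal $s-r$ if $j\in\kappa_1$, and $s$ if $j\in\kappa_2$. Likewise every new vertex has degree $(4t_j-d_j)/p=s$. Adding the given $r$-factorization yields an $s$-factorization.
\end{proof}

\section{Colorings I}\label{colI}
We start by making the weights within each color as equal as possible.

\begin{lemma}\label{start}
There is a plan with $a\ge0$ and $b\ge0$.
\end{lemma}
\begin{proof}
First we check that $d_j\le3t_j$, or equivalently $d_j\le3sp$. If $k>q$, this follows from \eqref{range}, as $d_j\le sm$. If $k=q$, it follows from \eqref{totals}, as $d_j$ and $t_j$ do not depend on $j$.

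Let $M_j$ consist of $t_j$ integers with sum $d_j$, any two differing by at most one. They lie in $\{0,1,2,3\}$, and
\[
e_j=\max\{0,d_j-2t_j\},\qquad \ell_j=\max\{0,t_j-d_j\}.
\]
The number $d_j-2t_j=(d_j-sp)/2$ takes one value on $\kappa_1$ and a larger value on $\kappa_2$. So $\sum_je_j$ is the sum of $d_j-2t_j$ over $\varnothing$, $\kappa_2$ or $\kappa$. The second of these sums is at most $e$ by \eqref{supply}, and the third is $e-g-2\ell$ by \eqref{totals}. Thus $a\ge0$.

Similarly, $t_j-d_j=(sp-3d_j)/4$ is larger on $\kappa_1$ than on $\kappa_2$, so $\sum_j\ell_j$ is the sum of $t_j-d_j$ over $\varnothing$, $\kappa_1$ or $\kappa$. The second sum is at most $\ell$ by \eqref{supply}, and the third is $\ell-f-2e$. Thus $b\ge0$.
\end{proof}

\section{Colorings II}\label{colII}
An {\it exchange} replaces some elements of one multiset $M_j$ by equally many numbers from $\{0,1,2,3\}$ with the same sum. The result is again a plan. For instance, $22\to13$ replaces two $2$'s by a $1$ and a $3$. We use the following exchanges.
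\[
\begin{array}{c|ccccc}
\text{exchange}&22\to13&11\to02&12\to03&111\to003&02\to11\\ \hline
\text{change in }(a,b)&(-1,0)&(0,-1)&(-1,-1)&(-1,-2)&(0,1)
\end{array}
\]

\begin{example}
Take $(m,n,r,s,\lambda)=(6,9,2,4,1)$, one of the exceptional cases in \cite{BH}. In the plan of Lemma \ref{start}, five colors receive $222222$ and nine colors receive $222333333$. Since $e=60$ and $\ell=0$, we have $(a,b)=(6,0)$. Any six exchanges $22\to13$ make the plan exact.
\end{example}

For the rest of the paper, fix a plan with $a,b\ge0$ for which $a+b$ is minimum.

\begin{lemma}\label{stuck}
If the plan is not exact, then one of the following holds.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item $a>0$, and $2f_j+g_j\le2$ for every $j$.
\item $a>0=b$, and more than $f$ colors $j$ have $f_j=1$ and $\ell_j=0$.
\item $b>0$, and $f_j+2g_j\le2$ for every $j$.
\item $b>0=a$, and more than $g$ colors $j$ have $g_j=1$ and $e_j=0$.
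\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $a>0$ and (S1) fails, say $2f_i+g_i\ge3$. By minimality the exchange $22\to13$ is not available, so $f_j\le1$ for all $j$. Thus either $M_i$ contains $12$, or $f_i=0$ and $M_i$ contains $111$. If $b>0$, then $12\to03$ or $11\to02$ contradicts minimality. So $b=0$, and by \eqref{errors} exactly $f+2a\ge f+2$ colors have $f_j=1$.

If (S2) also fails, then two of these colors have multisets containing $02$. If $M_i$ contains $12$, apply $12\to03$ in color $i$, and $02\to11$ in one of the two colors that is different from $i$. Otherwise both colors differ from $i$; apply $111\to003$ in color $i$, and $02\to11$ in both of them. Either way $a$ drops by one and $b$ is unchanged, contrary to minimality. Hence $a>0$ implies (S1) or (S2).

This argument used only minimality and \eqref{errors}. The reflection $w\mapsto3-w$ takes exchanges to exchanges, interchanges $(e,f,a)$ with $(\ell,g,b)$, and preserves \eqref{errors}. So the reflected argument shows that $b>0$ implies (S3) or (S4).
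\end{proof}

\section{Inequalities}\label{ineq}
Suppose that the plan is not exact. If $b>0$, then $\ell>0$, so $p\ge4$. If $b=0$, then $g\ge a>0$ by \eqref{errors}, so $p\ge3$. In both cases $f>0$, and
\begin{equation}\label{ratios}
e=\frac{2(m-2)}{3(p-1)}\,f,\qquad g=\frac{2(p-2)}{3(m-1)}\,f .
\end{equation}
In particular $3e\le(m-2)f$, so that
\begin{equation}\label{weight}
\sum_{j\in\kappa}d_j=3e+2f+g\le mf+g .
\end{equation}
The other fact we need is that $d_j$ is a multiple of $m$, so
\begin{equation}\label{gap}
d_j\ge m\quad\text{whenever } f_j+g_j>0 .
\end{equation}
(This divisibility plays a similar role for $h=3$ in \cite[Theorem 5.5]{B26}.)

\begin{lemma}\label{count}
Neither \textup{(S1)} nor \textup{(S4)} holds. If \textup{(S2)} or \textup{(S3)} holds, then $p\in\{3,4\}$ and $m>3p$.
\end{lemma}
\begin{proof}
Suppose (S1) holds. By \eqref{gap}, $m(2f_j+g_j)\le2d_j$ for every $j$. Summing, and using \eqref{errors} and \eqref{weight}, we get $m(2f+g+3a)\le2mf+2g$, which is false.

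Suppose (S2) holds. By \eqref{gap}, each color counted there has $e_j+g_j=t_j-1\ge(m+sp-4)/4$. Since $\sum_j(e_j+g_j)=e+g-2a$, it follows from \eqref{ratios} and $m\ge4$ that
\[
\frac{m+sp-4}{4}<\frac{e+g}{f}\le\frac{2(m-2)}{3(p-1)}+\frac{2(p-2)}{9}.
\]
For $p\ge4$ the right side is at most $\frac29(m+p-4)$, a contradiction. So $p=3$, and $s\ge2$ by \eqref{range}. Now $\frac{m+2}{4}<\frac{m-2}{3}+\frac29$, which gives $m>11>3p$.

Suppose (S3) holds, so that $p\ge4$. By \eqref{gap}, $m(f_j+2g_j)\le2d_j$ for every $j$, and summing gives
\[
m(f+2g+3b)\le6e+4f+2g .
\]
If $p\ge5$, then $6e\le(m-2)f$ and $2f\le(m-1)g$ by \eqref{ratios}. The right side is then at most $mf+(m+1)g$, a contradiction. So $p=4$ and $\ell=\lambda$. If $m\le12$, then every $j\in\kappa_1$ satisfies
\[
2+3\ell_j\ge f_j+2g_j+3\ell_j=3t_j-d_j=3s-\frac{(s-r)m}{4}\ge3r,
\]
so $\ell_j\ge r$. But then $\sum_j\ell_j\ge qr\ge\lambda=\ell$, contrary to $b>0$. Thus $m>12=3p$.

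Suppose (S4) holds, so that again $p\ge4$. Each color counted there has $d_j=2f_j+1$. Hence $sp=4t_j-d_j$ is odd, so $p\ge5$, and $2f\le(m-1)g$ by \eqref{ratios}. On the other hand, each of these colors has $2f_j\ge m-1$ by \eqref{gap}. Therefore $(m-1)g<2\sum_jf_j=2(f-b)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Necessity was shown in Section \ref{nec}. For sufficiency, by Lemma \ref{realize} we need only show that our plan is exact. If $n\ge4m/3$, that is, $m\le3p$, this follows from Lemmas \ref{stuck} and \ref{count}. This proves Theorem \ref{thm1}, and also Theorem \ref{thm2} in the range treated in \cite{BH}.

Now let $m>3p$, and suppose that the plan is not exact. By the same lemmas, $p\in\{3,4\}$, and (S2) or (S3) holds. By \eqref{range}, $s>r$ and $k=q$, so all colors have the same values $d_j=d=(s-r)m$ and $t_j=t$. From \eqref{totals},
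\[
\frac{3t-d}{s-r}=\frac{m(f+2g+3\ell)}{3e+2f+g}=
\begin{cases}
\dfrac{3m^2+m}{3m^2-3m+2}&\text{if }p=3,\\[3mm]
\dfrac{3m^2+5m+3}{2m^2+2}&\text{if }p=4.
\end{cases}
\]
For $m\ge5$ both fractions lie strictly between $1$ and $2$. As $3t-d$ is an integer, we must have $s-r\ge2$. So $d\ge2m$, and \eqref{weight} gives $2k\le f+g/m$. But (S2) gives $2k>2f\ge f+g$, since $g\le f$ by \eqref{ratios}, and (S3) gives $2k\ge\sum_j(f_j+2g_j)>f+2g$. This contradiction completes the proof.
\end{proof}

\end{document}
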